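# Quenching of drift waves by zonal flows in the Hasegawa–Wakatani system and its triad networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hasegawa–Wakatani system with undamped zonal modes is studied without Fourier truncation. It is proved that, for any adiabaticity and density gradient, an open set of initial conditions relaxes to a purely zonal state while all drift waves decay exponentially. For a strong sinusoidal jet the criterion is exact. The jet is stable at every viscosity if and only if the potential vorticity gradient is flat or reversed at its crest, and flat or unreversed at its trough. The required amplitude is independent of viscosity, and the necessity of the criterion extends to jets of general shape and arbitrary amplitude. Finally, it is shown that finite triad networks can be quenched even when every one of their non-zonal wave numbers is linearly unstable.

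## I. Introduction

With $\zeta=\nabla^2\Phi$ and $\mathbf v=\hat{\mathbf z}\times\nabla\Phi$, the Hasegawa–Wakatani equations [1,2] read

$$\partial_t\zeta+\mathbf v\cdot\nabla\zeta=C(\tilde\Phi-\tilde n)+\nu\nabla^2\tilde\zeta,\tag{1}$$

$$\partial_t n+\mathbf v\cdot\nabla n+\kappa\,\partial_y\Phi=C(\tilde\Phi-\tilde n)+D\nabla^2\tilde n.\tag{2}$$

Here $C>0$ is the adiabaticity parameter and $\kappa>0$ is the background density gradient. A bar denotes the average over $y$, and a tilde the remainder. The box is periodic, of size $L_x\times L_y$. The zonal modes are undamped, and $\nu=D$ except in Section III D.

Gürcan, Anderson, Moradi, Biancalani and Morel [3] integrated truncations of this system, from one triad up to large networks. Without zonal damping, their network with a single $k_y$ reached a state where only zonal modes survived. They suggested that the full equations may do the same. They also saw saturation only in networks containing wave numbers whose leading growth rate $\gamma^+$ is negative. Later numerical work has examined the transition to zonal dominance and its hysteresis [4], poloidal truncations [5], and forced triads [6].

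The closest analytical work is the theory of tertiary instability by Zhu, Zhou and Dodin [7], which followed four-mode calculations such as [8]. Using a harmonic oscillator approximation, they described modes localized at the extrema of a zonal velocity $U$. They identified the role of $\kappa+U''$, and found numerically that zonal density lowers the growth rates. They had earlier shown in ray theory that trapped drift waves disappear at the Rayleigh–Kuo threshold [9]. These calculations follow particular modes or rays, and do not exclude other growing modes.

Here we control the whole spectrum, uniformly in viscosity, and obtain an exact criterion. The method draws on the theory of shear flows in neutral fluids. It uses the enstrophy-minus-energy identity for sinusoidal flow [10], multiplier estimates at critical layers [11], and rescaling and compactness arguments like those of Wei, Zhang and Zhao [12] and Beekie, Chen and Jia [13]. All the critical-layer estimates that we need are proved below.

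The remainder of the introduction states the results and the eigenvalue problem. Section II treats trapped waves and critical layers. Section III proves quenching, first for the full system and then for finite networks. Section IV concludes.

### A. Zonal States

Any pair $U(x)=\bar\Phi'(x)$, $\bar n(x)$ is a steady solution. Define

$$K=\kappa-\bar n',\qquad B=K+U''.$$

Then $B$ is minus the gradient of the total potential vorticity, and $B=\kappa$ in the homogeneous state. We call a zonal state *linearly stable* if all eigenvalues with $k_y\ne0$ have $\operatorname{Re}\lambda<0$.

**Theorem 1.** *Let $L_y\le L_x$ and $q=2\pi/L_x$. There is a constant $M$, depending only on $q$, with the following property. Suppose that*

$$U=A\cos qx,\qquad K=\mu q^2U+K_0(x),\qquad A\ge M\big(C+\|K_0\|_{C^2}\big),$$

*where $0\le\mu\le1$ and $K_0$ is smooth and periodic with mean $\kappa$. Then this state is linearly stable for every $\nu>0$ if and only if*

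$$B(0)\le0\le B(L_x/2).\tag{3}$$

*When (3) holds, for each $\nu>0$ all sufficiently small $L^2$ perturbations of $(\zeta,n)$ remain small. The solution converges exponentially to a nearby zonal state.*

**Theorem 2.** *Let $U$ and $\bar n$ be smooth. Suppose that $U$ attains its maximum at one point per period, where $U''<0$ and $B>0$. Then every sufficiently large $k_y$ is unstable when $\nu$ is small enough, depending on $k_y$. The same holds at a unique minimum with $U''>0$ and $B<0$.*

Two examples show the content of these statements.

1. Take a pure flow, $\bar n=0$. It is stable at every viscosity when $A\ge M'(q)(C+\kappa)$. It is unstable at small viscosity when $A<\kappa/q^2$. For $C\lesssim\kappa$, the threshold is therefore of order $\kappa$.
2. Take $\mu=1$ and $K_0=\kappa(1-\alpha\cos qx)$, so that $B=K_0$. A strong jet is stable at every viscosity exactly when $\alpha\ge1$. For $\alpha<1$, no amplitude suffices.

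### B. Linear Eigenmodes

Consider perturbations proportional to $e^{\lambda t+ik_yy}$, with potential $\phi(x)$. By conjugation we may take $k_y>0$. Put $H_\lambda=\lambda+ik_yU-\nu(\partial^2-k_y^2)$, where $\partial=\partial_x$. The linearized equations give

$$H_{\lambda+C}\,n=(C-ik_yK)\phi,\qquad H_\lambda(n-\zeta)=-ik_yB\phi .$$

Eliminating $n$ and $\zeta$, as in [7], we obtain

$$(k_y^2-\partial^2)\phi+H_{\lambda+C}^{-1}(C-ik_yK)\phi+ik_yH_\lambda^{-1}B\phi=0.\tag{4}$$

For the states of Theorem 1, replace $qx$ by $x\in[-\pi,\pi]$ and set

$$k=\frac{k_y}{q}\ge1,\quad z=s-ic=\frac{\lambda+\nu k_y^2}{k_yA},\quad\varepsilon=\frac{\nu q^2}{k_yA},\quad\eta=\frac{C}{k_yA},\quad b=\frac{K_0}{q^2A},\quad\rho=\frac1{q^2}.$$

Note that $\operatorname{Re}\lambda\ge0$ implies $s\ge\varepsilon$. Define

$$H(z)=z+i\cos x-\varepsilon\partial^2,\qquad R(z)=H(z)^{-1}.$$

Write $z_0=z$, $z_1=z+\eta$, $R_j=R(z_j)$, $\mu_0=1-\mu$ and $\mu_1=\mu$. Equation (4) becomes

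$$(k^2-\partial^2)\phi+R_1(\rho\eta-i\mu_1\cos x-ib)\phi+R_0(ib-i\mu_0\cos x)\phi=0.\tag{5}$$

Let $L=k^2-1-\partial^2\ge0$. The identity $-iR_j\cos x=-1+R_j(z_j-\varepsilon\partial^2)$ turns (5) into

$$L\phi+\sum_{j=0,1}\mu_jR_j(z_j-\varepsilon\partial^2)\phi+\rho\eta R_1\phi+i(R_0-R_1)b\phi=0.\tag{6}$$

Condition (3) reads $b(0)\le\mu_0$ and $-b(\pi)\le\mu_0$. Conjugation combined with $x\to x+\pi$ sends $c\to-c$ and $b\to-b(\cdot+\pi)$, which exchanges these two conditions. We may therefore assume $c\ge0$.

## II. Drift Waves in a Zonal Flow

### A. Trapped Waves

We prove Theorem 2, which also gives the necessity of (3). We use the operator form of Hurwitz's theorem [14]. If analytic families of compact operators converge locally uniformly in norm, $\mathcal K_m\to\mathcal K$, then each isolated point where $1+\mathcal K$ is not invertible is a limit of such points for $1+\mathcal K_m$.

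Place the maximum at $x=0$, and put $a_0=-U''(0)$ and $g=2B(0)/a_0>0$. First let $\nu=0$, and set

$$x=\xi/k_y,\qquad\lambda=-ik_yv_\phi,\qquad v_\phi=U(0)+\frac{a_0\sigma}{2k_y^2}.$$

Then (4) reads $(1-\partial_\xi^2-V+V_1)\phi=0$, with

$$V=\frac{B}{k_y^2(v_\phi-U)},\qquad V_1=\frac1{k_y^2}\,\frac{C-ik_yK}{C+ik_y(U-v_\phi)}.$$

Let $k_y\to\infty$ with $\sigma$ near a positive number. Then $V\to g/(\sigma+\xi^2)$ uniformly, and $|V|\lesssim(1+\xi^2)^{-1}$. Also $k_yV_1\to-iK(0)/C$ pointwise and boundedly.

On the line, the ground state energy of $1-\partial_\xi^2-g/(\sigma+\xi^2)$ increases strictly from $-\infty$ to $1$ as $\sigma$ runs over $(0,\infty)$. It therefore vanishes at some $\sigma_0$, with normalized eigenfunction $\phi_0$.

Extend functions by zero outside one period. The periodic Green's kernel tends to $e^{-|\xi-\xi'|}/2$, so the operators $(1-\partial_\xi^2)^{-1}(V-V_1)$ converge in norm on $L^2(\mathbb R)$. Hence there are solutions with $\sigma\to\sigma_0$. By compactness, $\phi\to\phi_0$ in $L^2$ up to a phase.

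Multiply the equation by $\phi^*$, integrate, and take the imaginary part. This gives

$$k_y\operatorname{Im}\sigma\ \longrightarrow\ \frac{K(0)}{Cg}\left(\int\frac{\phi_0^2\,d\xi}{(\sigma_0+\xi^2)^2}\right)^{-1}.$$

The limit is positive because $K(0)=B(0)+a_0$. Thus $\operatorname{Re}\lambda>0$ for all large $k_y$.

Now fix such a $k_y$ and let $\nu\to0$. On compact subsets of $\operatorname{Re}\lambda>0$, the operators $H_\lambda^{-1}$ and their adjoints are bounded and converge strongly. After multiplication by the compact operator $(k_y^2-\partial^2)^{-1}$, they converge in norm. Equation (4) has no nonzero solution for large real $\lambda$, so its inviscid eigenvalues in this half-plane are isolated. The growing mode therefore persists for small $\nu$.

The case of a minimum follows by conjugation and $(U,K)\to(-U,-K)$. ∎

### B. Critical Layers

Let $0\le c\le3$, and let $s\ge0$ and $\varepsilon>0$ be smaller than an absolute constant. Put $w=\cos x-c$, so that $H=s+iw-\varepsilon\partial^2$. Define

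$$\ell=(|1-c|+s+\sqrt\varepsilon)^{1/2},\qquad\delta=(\varepsilon\ell^2)^{1/3},\qquad\tau=s+\delta,\qquad h=\tau/\ell.$$

Here $h$ is the width of the critical layer. We have $\sqrt\varepsilon\le\delta\le\ell^2$, $h\le2\ell$, $h^2\le2\tau$ and $\varepsilon\le\tau h^2$.

Let $x_c=\arccos c$ if $c\le1$, and $x_c=0$ otherwise. Put $d=\big||x|-x_c\big|$ and $a=\tau+iw$. For $c\le1$ we have $|w|\asymp d(d+x_c)$, and for $c>1$ we have $|w|\asymp c-1+x^2$. In both cases

$$|a|\gtrsim(h+d)(\ell+d),\qquad|w'|\lesssim\ell+d.\tag{7}$$

We write $\langle f,g\rangle=\int fg^*$ and $\|\cdot\|$ for the $L^2$ norm. We also use

$$\|f\|_\ell^2=\|f'\|^2+\frac{|f(0)|^2}{\ell},\qquad[f]^2=\frac{|f(x_c)|^2+|f(-x_c)|^2+h\|f'\|^2}{\ell},$$

$$E(u)^2=\tau\|u\|^2+\varepsilon\|u'\|^2,\qquad I(f,g)=\int\frac{fg^*}{a}.$$

These satisfy $[f]\lesssim\|f\|_\ell$ and $\|f\|_{H^1}\lesssim\|f\|_\ell\lesssim\ell^{-1/2}\|f\|_{H^1}$. With $u=Rf$, write $\langle Rf,f\rangle=P+iQ$, where

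$$P=s\|u\|^2+\varepsilon\|u'\|^2,\qquad Q=-\int w|u|^2.$$

The formula for $P$ also holds with $u=R^*f$. Finally, let $\Theta=(1-c)/(s+\sqrt\varepsilon)$.

**Lemma 1.** *The following estimates hold uniformly in $s,c,\varepsilon$.*

*(a)* $E(Rf)+E(R^*f)\lesssim\min(\|f\|_\ell,\tau^{-1/2}\|f\|)$, *and*

$$|\langle Rf,g\rangle|\lesssim\|f\|_\ell\|g\|_\ell,\qquad|\langle Rf,g\rangle-I(f,g)|\lesssim[f]\,\|g\|_\ell.$$

*(b) If $\beta(0)=0$, then* $|\langle R\beta f,g\rangle|\lesssim\|\beta\|_{C^2}\|f\|_{H^1}\|g\|_{H^1}$.

*(c) If $\Theta\le\Lambda$ and $\varepsilon$ is small depending on $\Lambda$, then $-Q\lesssim_\Lambda P$. If $\Theta\ge\Lambda_0$, a large absolute constant, then $[f]^2\lesssim P+(h/\ell)\|f'\|^2$. In all cases,*

$$-Q\lesssim P+\|f'\|^2,\qquad\|f\|_\ell^2\lesssim|Q|+P+\|f'\|^2.\tag{8}$$

*Proof of (a).* Let $v=f/a$. By (7),

$$|v|\lesssim\frac{|f|}{\ell(h+d)},\qquad|v'|\lesssim\frac1\tau\Big(|f'|+\frac{|f|}{h+d}\Big).$$

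Hardy's inequality gives $\int|f|^2(h+d)^{-2}\lesssim\ell[f]^2/h$. Hence $E(v)\lesssim[f]$.

Next we show that $u=Rf$ and $u=R^*f$ both satisfy

$$E(u)^2\lesssim P+\tau\|v\|^2.\tag{9}$$

This is immediate if $s\ge\delta$. Otherwise, test the equation for $u$ with $\chi u$, where $\chi=w/|a|^2$. Since $\varepsilon|\chi'|\lesssim\varepsilon/(\tau h)\le h$, the imaginary part gives

$$\int\frac{w^2}{|a|^2}|u|^2\lesssim(\|v\|+h\|u'\|)\|u\|.$$

The set $|w|\le\tau$ lies within $d\lesssim h$. Poincaré's inequality on this region then yields $\|u\|\lesssim\|v\|+h\|u'\|$. Since $\tau h^2\le8\varepsilon$ when $s\le\delta$, (9) follows. Using $P\le\|f\|\|u\|$ and $\|v\|\le\|f\|/\tau$, we get $E(u)\lesssim\tau^{-1/2}\|f\|$.

We also have $|I(f,g)|\lesssim\|f\|_\ell\|g\|_\ell$. Where $d\ge x_c/2$, and everywhere if $x_c^2\le\tau$, we have $|a|\gtrsim(\ell+|x|)^2$ and Hardy's inequality applies. On the two remaining intervals, $x_c\asymp|w'|\asymp\ell$. There we write $1/a=(iw')^{-1}\partial\log(a/\ell^2)$ and integrate by parts. The required bounds are

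$$\Big|\frac{fg^*}{w'}\Big|+\ell^{1/2}\Big\|\Big(\frac{fg^*}{w'}\Big)'\Big\|\lesssim\|f\|_\ell\|g\|_\ell,\qquad\|\log(a/\ell^2)\|\lesssim\ell^{1/2}.$$

The logarithm is bounded at the endpoints.

Finally, $Hv=f-\delta v-\varepsilon v''$, so

$$|\langle Rf,g\rangle-I(f,g)|=|\delta\langle v,R^*g\rangle-\varepsilon\langle v',(R^*g)'\rangle|\le E(v)E(R^*g).\tag{10}$$

Taking $g=f$ and using (9), we find $P\lesssim\|f\|_\ell^2+\|f\|_\ell P^{1/2}$. Thus $P\lesssim\|f\|_\ell^2$. The remaining assertions follow from (9) and (10).

*Proof of (b).* Normalize the three norms on the right to one. Since $|\beta|\lesssim\ell+d$, the function $v=\beta f/a$ satisfies

$$|v|\lesssim(h+d)^{-1},\qquad|v'|\lesssim|f'|/h+(h+d)^{-2}.$$

Therefore $E(v)\lesssim\ell^{1/2}$. As $E(R^*g)\lesssim\ell^{-1/2}$, the error in (10) is bounded.

To bound $I(\beta f,g)$, write $\beta=\beta_1\sin x+\beta_2$, with $\beta_1\in C^1$ and $\beta_2$ supported in $|x|\ge2\pi/3$. On that support $|a|\ge1/2$. For the other term, integrate by parts using $\sin x/a=i\,\partial\log a$ and $\|\log a\|\lesssim1$.

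*Proof of (c).* Suppose first that $\Theta\le\Lambda$. Put $Y=\int(1-\cos x)|u|^2$, so that $Q=Y-(1-c)\|u\|^2$. For $0<r\le1$, Poincaré's inequality on $|x|\lesssim\sqrt r$ gives

$$\|u\|^2\lesssim Y/r+r\|u'\|^2.$$

Choose $r$ to be a large multiple of $\Lambda\sqrt\varepsilon$. We obtain $\Lambda(s+\sqrt\varepsilon)\|u\|^2\le Y/2+O_\Lambda(P)$. Consequently

$$-Q\lesssim_\Lambda P,\qquad\ell^2\|u\|^2\lesssim_\Lambda|Q|+P.$$

A smooth bump $g$ of unit mass and width $\ell$ at the origin has $\|H^*g\|\lesssim\ell^{3/2}$. From $\langle f,g\rangle=\langle u,H^*g\rangle$ we get $|f(0)|^2/\ell\lesssim\ell^2\|u\|^2+\|f'\|^2$. This proves (8) in the first case.

Now let $\Theta\ge\Lambda_0$, so that $h\ll x_c\asymp\ell$. Take a nonnegative smooth bump $g$ of unit mass and width $h$ near $x_c$. Translate it by at most $h$ so that $\int wg=0$. Then $\|wg\|\lesssim\tau h^{-1/2}$, and $wg$ has a primitive of norm $O(\tau h^{1/2})$. Hence

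$$|\langle u,wg\rangle|\lesssim\min\big(\tau h^{-1/2}\|u\|,\ \tau h^{1/2}\|u'\|\big)\lesssim(\ell P)^{1/2}.$$

The first bound is used when $s\ge\delta$, and the second otherwise. Also

$$|\langle u,(s-\varepsilon\partial^2)g\rangle|^2\lesssim P\,(s/h+\varepsilon/h^3)\lesssim\ell P.$$

It follows that $|f(x_c)|^2\lesssim\ell P+h\|f'\|^2$, and likewise at $-x_c$. This is the bound on $[f]$. It implies $\|f\|_\ell^2\lesssim P+\|f'\|^2$, and (8) follows from (a). ∎

A second estimate is needed only for square boxes.

**Lemma 2.** *For small $|z|$ and $\varepsilon$,*

$$|\langle R^2f,g\rangle|\lesssim\min\big(\tau^{-1/2}\|f\|_{H^1}\|g\|_{H^1},\ \|f\|_{H^2}\|g\|_{H^2}\big).$$

*Proof.* Here $\ell\asymp1$ and $\tau^3\gtrsim\varepsilon$. Write $f=f_1\sin x+(z+i\cos x)f_2$, with

$$f_1=\frac{f\sin x}{1+z^2},\qquad f_2=\frac{(z-i\cos x)f}{1+z^2}.$$

Let $u=Rf_1$. Commuting $H$ with $\sin x$ and with $\partial$ gives

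$$R^2f=-iu'+iRf_1'+Rf_2+\varepsilon R^2\big(2u'\cos x-u\sin x+f_2''\big).$$

Pair this with $g$ and integrate the first term by parts. By Lemma 1(a), the first three terms obey both stated bounds.

For the last term, set $G=(R^*)^2g$. Lemma 1(a) gives $E(G)\lesssim\tau^{-1}\|g\|_{H^1}$ and $\|u\|_{H^1}\lesssim\varepsilon^{-1/2}\|f\|_{H^1}$. That term is therefore at most a constant times

$$\varepsilon\big(\|u\|_{H^1}\|G\|+\|f_2'\|\|G'\|\big)\lesssim\varepsilon^{1/2}\tau^{-3/2}\|f\|_{H^1}\|g\|_{H^1}\lesssim\|f\|_{H^1}\|g\|_{H^1}.\qquad∎$$

## III. Quenching by Zonal Flows

### A. Absence of Growing Modes

Suppose that (3) were insufficient for every choice of $M$. There would then be a sequence of nonzero solutions of (6) with

$$\eta\to0,\quad\|b\|_{C^2}\to0,\quad k\ge1,\quad s\ge\varepsilon,\quad c\ge0,\quad b(0)\le\mu_0.$$

We omit the sequence index and pass to subsequences freely. Put $\mathcal D=\langle L\phi,\phi\rangle\ge\|\phi'\|^2$, and normalize so that $\mathcal D+\|\phi\|^2=1$.

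**1. We have $|z|\le3$ eventually.** If $|z|>3$, then $\|R_j\|\le(|z|-1)^{-1}\le1/2$. Pairing (5) with $\phi$ gives $1\le1/2+o(1)$, which is impossible.

**2. We have $s\to0$, and hence $\varepsilon\to0$.** Suppose that $s$ stays bounded below, and let $\omega=(k^2-\partial^2)\phi$. Apply $H(z)$ to (5), using $H(z)R_1=1-\eta R_1$. The result is

$$(z-\varepsilon\partial^2)\omega+i\cos x\,L\phi=F_0,\qquad\|F_0\|=o(\|\phi\|).$$

The real part of the pairing with $L\phi$ gives $s\|L\phi\|\le\|F_0\|$. The equation then gives $\|(z-\varepsilon\partial^2)\omega\|=o(\|\phi\|)$. But this norm is at least $s\|\phi\|$, a contradiction.

**3. Reduction of the equation.** Let $c\to c_*$. Subscripts $j=0,1$ will refer to the quantities of Section II B evaluated at $z_j$, with $f=\phi$.

By Lemma 1(a), $\varepsilon R_j\phi''$ is $O(\varepsilon^{1/2}\ell_j^{-1/2})=O(\varepsilon^{3/8})$ in $H^{-1}$. By Lemma 1(b), $R_j(b-b(0))\phi\to0$ in $H^{-1}$.

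The norm of $R_j:H^1\to H^{-1}$ is $O(1/\ell_j)$. Since $s_j/\ell_j\to0$ and $|c-c_*|/\ell_j\to0$, we may drop the real parts of the coefficients in (6) and replace $c$ by $c_*$. If $c_*\ne1$, then $\ell_j\asymp1$ and $b(0)$ may be dropped too. Thus

$$L\phi-i(p_0R_0+p_1R_1)\phi\to0\quad\text{in }H^{-1},\tag{11}$$

$$p_0=\mu_0c_*-b_*,\qquad p_1=\mu_1c_*+b_*.$$

Here $b_*=b(0)$ if $c_*=1$, and $b_*=0$ otherwise. Condition (3) says that $p_0\ge0$. Pairing (11) with $\phi$ gives

$$\mathcal D+p_0Q_0+p_1Q_1\to0,\qquad p_0P_0+p_1P_1\to0.\tag{12}$$

The case $c_*=0$ is treated in Section III B. Assume now that $c_*>0$.

**4. A priori bounds.** We claim that

$$|p_j|P_j\to0,\qquad|p_j|\,\|\phi\|_{\ell_j}^2\lesssim1.\tag{13}$$

If $p_1\ge0$, the first assertion follows from (12). By (8), each $p_jQ_j$ is then bounded below. By (12), each is also bounded above. A second use of (8) gives the second assertion.

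If $p_1<0$, then $p_1\to0$ and $p_0\to1$. Write $m_j=P_j+iQ_j$. We have

$$|m_1|\lesssim\|\phi\|_{\ell_1}^2\le\|\phi\|_{\ell_0}^2\lesssim|m_0|+1.$$

With (12), this shows that both $m_j$ are bounded. Hence $p_1m_1\to0$, and (13) holds again.

**5. We have $\liminf p_jQ_j\ge0$.** If $p_j\to0$, this follows from (8) and step 4. If $\Theta_j$ is bounded above, it follows from Lemma 1(c) and (13).

Call an index *resonant* in the remaining case, where $\lim p_j>0$ and $\Theta_j\to\infty$. Suppose that a resonant index exists. Then $\Theta_0\to\infty$. For each resonant $j$, we have $\ell_j\asymp\ell_0\asymp x_c$ and $h_j/\ell_j\to0$. By (13) and Lemma 1(c),

$$\|\phi\|_{\ell_0}\lesssim1,\qquad[\phi]_j\to0.$$

Let $e$ be the piecewise linear function that equals $\phi$ at $\pm x_c$ and vanishes for $|x|\ge2x_c$. Then $\|e\|_{\ell_0}\to0$. Rescale by

$$\xi=x/x_c,\qquad\phi-e=x_c^{1/2}F(\xi),\qquad w=x_c^2W(\xi).$$

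The functions $F$ are bounded in $H^1_{\rm loc}$ and vanish at $\pm1$. We take a locally uniform limit, still called $F$. It lives on a circle, or, if $x_c\to0$, on the line with $F'\in L^2$. The limit $W$ has simple zeros at $\pm1$, is positive between them, and is negative elsewhere.

We show that $F=0$ on $[-1,1]$. If $x_c^2(k^2-1)\to\infty$, this follows from $\mathcal D\le1$. Otherwise let $x_c^2(k^2-1)\to k_*^2$. Test (11) with $\psi=x_c^{1/2}\Psi(x/x_c)$, where $\Psi$ is fixed, smooth and compactly supported. There are three kinds of contribution.

- An index with $p_j\to0$ contributes nothing, by Lemma 1(a).
- Any other non-resonant index must be $j=1$, with $\eta\gtrsim x_c^2$. Its contribution is at most a constant times $\|R_1\phi\|\|\psi\|\lesssim(P_1/\eta)^{1/2}x_c\to0$.
- For a resonant index, Lemma 1(a) replaces $\langle R_j\phi,\psi\rangle$ by $I_j(\phi-e,\psi)$ up to $o(1)$. The rescaled integrand is dominated by a multiple of $\operatorname{dist}(\xi,\pm1)^{-1/2}$, so we can pass to the limit.

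We obtain

$$F''=(k_*^2-p/W)F,\tag{14}$$

where $p>0$ is the sum of the resonant limits of $p_j$. Hardy's inequality gives $F/W\in L^2_{\rm loc}$, so $F$ is continuously differentiable.

To the right of $\xi=1$, the coefficient in (14) is positive. If the real or imaginary part of $F'(1)$ were nonzero, the modulus of that part of $F'$ would increase as long as $W<0$. On the circle, this contradicts $F(-1)=0$. On the line, it contradicts $F'\in L^2$. Hence $F(1)=F'(1)=0$.

Just to the left of $1$ we have $|F''(\xi)|\lesssim\sup_{[\xi,1]}|F'|$. Gronwall's inequality gives $F=0$ there, and ordinary uniqueness extends this to $[-1,1]$.

For a resonant index, Lemma 1(a) now gives

$$Q_j=-\int\frac{w|\phi-e|^2}{\tau_j^2+w^2}+o(1)\ge-\int_{-x_c}^{x_c}\frac{|\phi-e|^2}{w}+o(1).$$

After rescaling, the last integrand is uniformly bounded and tends to zero on $(-1,1)$. This proves the claim.

**6. The contradiction.** By (12) and step 5, $\mathcal D\to0$ and $p_jQ_j\to0$ for both $j$. Since $p_0+p_1=c_*>0$, one index has $\lim p_j>0$. For that index $P_j,Q_j\to0$, so (8) gives $\|\phi\|_{\ell_j}\to0$. This contradicts $\mathcal D+\|\phi\|^2=1$.

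### B. The Marginal Mode of a Square Box

It remains to exclude $z\to0$. In this case (12) gives $\mathcal D\to0$, so $k\to1$ and $\phi$ approaches a nonzero constant. Renormalize so that $\phi=1+\phi_1$, where $\phi_1$ has zero mean. Then $\|\phi_1\|_{H^1}^2\lesssim\mathcal D\to0$.

We use the identity $R(z)-R(z+t)=\int_0^tR(z+t')^2\,dt'$. By Lemma 2,

$$\langle R_j1,1\rangle=\langle R(z_j+t)1,1\rangle+O(t^{1/2}).$$

For fixed small $t$, the first term on the right tends to $2\pi/\sqrt{1+t^2}$. Hence $m_j\to2\pi$.

Apply the $H^2$ bound of Lemma 2 to the constant part of $\phi$, and the $H^1$ bound to the rest. This gives

$$|\langle(R_0-R_1)b\phi,\phi\rangle|\lesssim\|b\|_{C^2}\big(\eta+\sqrt{\eta\mathcal D}\big).$$

The viscous terms satisfy

$$\varepsilon|\langle\phi',(R_j^*\phi)'\rangle|\le\sqrt{\varepsilon P_j\mathcal D}\le\big(\tfrac12+o(1)\big)(\mathcal D+2\pi s),$$

because $s\ge\varepsilon$.

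Put $S=\mathcal D+2\pi\big(z+(\mu+\rho)\eta\big)$. Its real part is a sum of nonnegative terms. Therefore $|S|\ge\mathcal D+2\pi s$ and $|S|\gtrsim_\rho\mathcal D+|z|+\eta>0$. Pairing (6) with $\phi$ now gives $|S|\le(\frac12+o(1))|S|$, which is impossible. This completes the linear part of Theorem 1.

### C. Nonlinear Evolution

Fix $\nu>0$, and let $f$ be the perturbation of $(\zeta,n)$, with perturbed velocity $\mathbf v$. It satisfies

$$\partial_t\tilde f=\mathcal L\tilde f+\mathcal F,\qquad\partial_t\bar f=-\overline{\tilde{\mathbf v}\cdot\nabla\tilde f}.$$

Here $\mathcal F$ is the non-zonal part of $-\nabla\cdot(\tilde{\mathbf v}\tilde f+\bar{\mathbf v}\tilde f+\tilde{\mathbf v}\bar f)$.

The operator $\mathcal L$ is $\nu\nabla^2$ plus terms of order at most one. It is sectorial with compact resolvent, and we have shown that its eigenvalues lie in $\operatorname{Re}\lambda<0$. Its semigroup therefore decays exponentially [15]. Together with the parabolic energy inequality, this gives, for some $\sigma>0$,

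$$\|\tilde f\|_X:=\|e^{\sigma t}\tilde f\|_{L^\infty_tL^2}+\|e^{\sigma t}\tilde f\|_{L^2_tH^1}\lesssim\|\tilde f(0)\|+\|e^{\sigma t}\mathcal F\|_{L^2_tH^{-1}}.$$

Sobolev embedding gives $\|\tilde{\mathbf v}\|_\infty\lesssim\|\tilde f\|_{H^1}$ and, in one dimension, $\|\bar{\mathbf v}\|_\infty\lesssim\|\bar f\|$. Hence

$$\|\mathcal F\|_{H^{-1}}\lesssim\|f\|\,\|\tilde f\|_{H^1},\qquad\|\partial_t\bar f\|\lesssim\|\tilde f\|_{H^1}^2.$$

The nonlinearity thus defines a bounded bilinear map for the norm $\|\tilde f\|_X+\sup_t\|\bar f\|$. The contraction principle gives a global solution for small data, with this norm $O(\|f(0)\|)$. The fluctuations decay like $e^{-\sigma t}$, and $\bar f$ converges at the rate $e^{-2\sigma t}$. Theorem 1 is proved. ∎

The stability argument also applies to any truncation in $k_y$ that keeps all radial wave numbers.

### D. Finite Triad Networks

Now take the network of [3] with a single $k_y$. It contains the drift waves $(jq,k_y)$ with $|j|\le N$, and the zonal modes $(jq,0)$ with $1\le j\le N$. We allow any $\nu,D\ge0$. If $\nu=D=0$, every drift wave in the network has $\gamma^+>0$.

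**Theorem 3.** *Let $N\ge2$. For all $k=k_y/q>1$ outside a finite set, and for all $C,\kappa,\nu,D$, there is a zonal state near which all solutions converge exponentially to zonal states. The exceptional set contains no $k$ with*

$$k^2\Big(1-\cos\frac{\pi}{2N+2}\Big)>1.\tag{15}$$

*Proof.* Take $\bar n=0$ and $U=A(\cos qx+\vartheta\cos2qx)$. Let $\Pi$ project on $|j|\le N$, and put $J=\operatorname{diag}(k^2+j^2)$ and $\Gamma=1-J^{-1}>0$. In the scaled variable $x$, the linearization for $(\zeta,n)$ is

$$-ik_yA\operatorname{diag}(S_\vartheta,T_\vartheta)+\mathcal L_0,$$

$$S_\vartheta=\Pi\big[\cos x\,\Gamma+\vartheta\cos2x\,(1-4J^{-1})\big],\qquad T_\vartheta=\Pi(\cos x+\vartheta\cos2x).$$

Here $\mathcal L_0$ is the linear operator of the homogeneous state.

The eigenvalues of $T_0$ are $\cos m\theta$, where $\theta=\pi/(2N+2)$ and $1\le m\le2N+1$. The matrix $S_0$ is similar to the Jacobi matrix $\Gamma^{1/2}T_0\Gamma^{1/2}$, so its eigenvalues are real and simple. By the min–max principle, they equal $r_m\cos m\theta$ with $1-k^{-2}\le r_m<1$.

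Under (15) we have $r_m>\cos\theta$, and so

$$\cos(m+1)\theta<r_m\cos m\theta<\cos m\theta\qquad(1\le m\le N).$$

The negative eigenvalues follow by symmetry. Thus zero is the only common eigenvalue of $S_0$ and $T_0$. The resultant of the characteristic polynomials, with this zero root removed, is a rational function of $k$ that does not vanish for large $k$. The same conclusion therefore holds for all but finitely many $k>1$.

The null vector $e$ of $T_0$ has entries $\pm1$, with alternating signs, at $j=-N,-N+2,\dots,N$. Its other entries are zero. The left and right null vectors of $S_0$ are $e$ and $\Gamma^{-1}e$. At $\vartheta=0$, the derivatives of the zero eigenvalues of $T_\vartheta$ and $S_\vartheta$ are respectively

$$-\frac N{N+1}\qquad\text{and}\qquad-\frac{\sum_j\omega_j(J_j-4)/(J_j-1)}{\sum_jJ_j/(J_j-1)}.$$

The sums run over the support of $e$, with $\omega_{\pm N}=1/2$ and $\omega_j=1$ otherwise. In the second fraction, the numerator is less than $N$ and the denominator exceeds $N+1$. The two derivatives therefore differ. For small $\vartheta\ne0$, all eigenvalues of $\operatorname{diag}(S_\vartheta,T_\vartheta)$ are real and distinct.

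Fix such a $\vartheta$ and let $A\to\infty$. By first-order perturbation theory, the growth rates tend to the diagonal entries of $\mathcal L_0$ in this eigenbasis. Only the diagonal blocks of $\mathcal L_0$ contribute. They are

$$-Cq^{-2}J^{-1}-\nu q^2J\qquad\text{and}\qquad-C-Dq^2J.$$

The density entries are negative because $T_\vartheta$ is symmetric. At $\vartheta=0$, the vorticity entries are negative because $S_0$ is symmetric in the weight $\Gamma$, which commutes with $J$. They remain negative for small $\vartheta$.

The state is thus linearly stable for large $A$. The argument of Section III C, now in finite dimensions, completes the proof. ∎

The values $k_y=1.125$ and $q=0.125$ of [3] give $k=9$, and (15) holds for $N=8$. This network has only $|k_x|\le1$, the range in which [3] found isolated triad pairs to grow without saturating.

The proof also shows what distinguishes the triad pair, $N=1$. It has no second zonal harmonic to split the two zero eigenvalues. Around $U=A\cos qx$, $\bar n=0$, its sideband proportional to $\sin qx$ decouples and keeps its homogeneous growth rate for every $A$.

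## IV. Conclusion

The decay of drift waves to a purely zonal state, observed in a truncated network in [3], occurs in the full Hasegawa–Wakatani system for an open set of initial conditions. Three statements have been proved.

1. In a box with $L_y\le L_x$, quenching is possible for every $C$ and $\kappa$, at a jet amplitude that does not depend on viscosity.
2. For the strong jets of Theorem 1, stability at all viscosities is decided exactly by the signs of the potential vorticity gradient at the crest and the trough. An unreversed gradient at the crest always leaves a growing trapped wave at small viscosity.
3. A finite network does not need wave numbers with $\gamma^+<0$ in order to saturate. The requirement seen in the simulations of [3] does not hold for all initial conditions.

The nonlinear results are local. They do not show that a solution started from small noise reaches these states, and the basin obtained in Theorem 1 depends on $\nu$. The constant $M$ comes from a compactness argument and is not explicit. Theorems 1 and 2 assume $\nu=D$, as in the simulations of [3], and all three theorems assume undamped zonal modes.
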